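\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}

\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\VB}{V_{{\bf 1},{\bf 1}}}

\title{Irrationality of Berglund-H\"ubsch models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the chiral algebra of a Berglund-H\"ubsch model can be rational only if the weights of the potential and of its transpose have the same Hodge type. For large exponents this forces the two sets of weights to coincide, so almost all chains, and almost all loops in at least three variables, are irrational. The same argument gives families of Landau-Ginzburg potentials with arbitrarily many moduli and no rational member.
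\end{abstract}

\section{Introduction}

The mirror pairs of Greene and Plesser [GP] come with an exact solution. Their potentials are sums of Fermat monomials, the conformal field theories are orbifolds of products of $N=2$ minimal models, and mirror symmetry can be read off from the representation theory of a rational vertex algebra.

Berglund and H\"ubsch [BH] extended the construction to every invertible potential $W$, pairing it with the transposed potential $W^\vee$. No exact solution of these models is known in general, and their duality has been studied through objects that can be computed without one. The elliptic genera were computed in [BHe]. Borisov [B2] attached to each model a vertex algebra $\VB$ which it shares with its mirror. M.~Zhu [Z] expressed the elliptic genus as a supertrace on $\VB$, and proved that it is a weak Jacobi form which is mirror symmetric up to a sign.

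This leaves open whether an exact solution exists. It was once expected that every Landau-Ginzburg model is a rational conformal field theory (see the introduction of [DY]). The question has a precise form. The algebra $\VB$, like Witten's algebra $V(W)$ for the theory before orbifolding [W], is graded by the right-moving charge. Its part of degree zero plays the role of the algebra of holomorphic fields, and we call the model rational if this vertex algebra is (Definition \ref{rat}).

We show that the answer is almost always negative. Let $q_j$ and $q_j^\vee$ be the weights of $W$ and $W^\vee$, and let $\{\,\cdot\,\}$ denote the fractional part. If the model is rational, then each chain or loop in $W$ satisfies
\begin{equation}\label{main}
\sum_j \{t q_j\} \;=\; \sum_j \{t q_j^\vee\}
\qquad \text{for all $t$ prime to } |\Aut(W)|
\end{equation}
(Theorem \ref{BHthm}). When the exponents are large, (\ref{main}) holds only if the two sets of weights are equal (Theorem \ref{large}). The self-duality of the Greene-Plesser weights is thus, in this range, necessary for an exact solution. Small exponents are easily tested. For instance, the quintic $x_1^4x_2+x_2^4x_3+x_3^4x_4+x_4^4x_5+x_5^5$ is irrational for every choice of orbifold group.

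Condition (\ref{main}) is a case of Theorem \ref{galois}, which applies to all quasi-homogeneous isolated singularities. That theorem also yields families of potentials, with any prescribed number of moduli, none of whose members is rational (Theorem \ref{family}). This may be compared with the observation, recalled in [KPV], that the known compact unitary conformal field theories are rational or are marginal deformations of rational ones.

The proof starts from the modularity of the twisted elliptic genera, which we extend to traces with an inserted field. For a rational algebra this extension determines how the Galois symmetry of de Boer-Goeree [BG] and Coste-Gannon [CG] acts on the twisted sectors. The Ramond vacuum module lies in the untwisted sector, and its dual lies in the first twisted sector. A Galois conjugate of it still contains a supersymmetric ground state, whose charge can therefore be computed in two sectors. The two answers are the two sides of (\ref{main}).

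The closest earlier ideas are the parity rule for modular invariants [CG] and the conjecture of Gukov and Vafa [GV] that a rational Calabi-Yau model and its mirror have complex multiplication by the same field. For tori, Kidambi, Okada and Watari [KOW] refined the latter to a comparison of Hodge structures. Equation (\ref{main}) is a condition of this kind. We derive it from the vertex algebra alone, without assuming unitarity or any particular modular invariant.

Our statements concern vertex algebras, and we do not construct the full conformal field theories. We also do not claim that (\ref{main}) is sufficient. It says nothing about a chain or loop isomorphic to its transpose, such as a loop in two variables.

Section 2 fixes notation for potentials. Section 3 introduces the vertex algebras and the results on rationality that we quote. Traces with insertions are treated in Section 4, the main theorem is proved in Section 5, and the applications occupy Section 6.

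\section{Potentials and their transposes}

Write $e(x)=\exp(2\pi i x)$. Let $W(x_1,\dots,x_d)$ be a polynomial with an isolated critical point at the origin, homogeneous of degree $1$ for rational weights $0<q_j<1$. Put $\hat c=\sum_j(1-2q_j)$ and $c=3\hat c$. A diagonal symmetry $g$ of finite order acts by
$$
x_j\mapsto e(\theta_j(g))\,x_j,\qquad 0\le\theta_j(g)<1 .
$$
The grading operator $J_W$ has $\theta_j(J_W)=q_j$. Throughout, $H$ denotes a finite group of diagonal symmetries of $W$ containing $J_W$.

A set $I$ of variables is a \emph{block} if $W$ is the sum of a polynomial in these variables and a polynomial in the others. The set of all variables is a block. Let
$$
\Omega_W=\Omega^d/\,dW\wedge\Omega^{d-1},
$$
where $\Omega^\bullet$ denotes polynomial forms. We let $dx_j$ have the same weight and the same character of $H$ as $x_j$. For $m\in\Z_{>0}^d$ set
$$
\omega_m=\prod_j x_j^{m_j-1}\,dx_1\wedge\cdots\wedge dx_d .
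$$
For each block $I$ the space $\Omega_W$ is graded by the \emph{$I$-weight}, which is $\sum_{j\in I}m_jq_j$ on $\omega_m$. The form $dx_1\wedge\cdots\wedge dx_d$ has character $\det$.

The potential is \emph{invertible} if $W=\sum_{i=1}^d\prod_j x_j^{a_{ij}}$ with $A=(a_{ij})$ invertible. Following the classification of [KS], we take such a $W$ to be a decoupled sum of \emph{atoms}
\begin{eqnarray*}
W_{\text{chain}}&=&x_1^{a_1}x_2+\cdots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n},\\
W_{\text{loop}}&=&x_1^{a_1}x_2+\cdots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}x_1,
\end{eqnarray*}
with all $a_j\ge2$. A Fermat monomial is a chain with $n=1$. The dual potential $W^\vee$ has the transposed exponent matrix, so the row vector $q^\vee$ of its weights satisfies $q^\vee A=(1,\dots,1)$. Both $q_j$ and $q_j^\vee$ lie in $(0,1/a_j]$. The group $\Aut(W)$ of diagonal symmetries has order $|\det A|$, and its character group is $\Z^d/\Z^dA$.

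The next lemma is a case of the mirror map of [K].

\begin{lemma}\label{forms}
Let $W$ be invertible, and let $t$ be prime to $|\Aut(W)|$. A non-zero element of $\Omega_W$ on which $\Aut(W)$ acts by $\det^t$ has $I$-weight $\sum_{j\in I}\{tq_j^\vee\}$ for every atom $I$.
\end{lemma}

\begin{proof}
The forms $\omega_m$ with $1\le m_j\le a_j$ span $\Omega_W$ ([K]). Take such an $m$ and write $m=\lambda A$. Within an atom this reads
$$
\lambda_j=(m_j-\lambda_{j-1})/a_j ,
$$
where $\lambda_0=0$ for a chain and $\lambda_0=\lambda_n$ for a loop. Each map $s\mapsto(m_j-s)/a_j$ is a contraction of $\mathbb R$ preserving $[0,1]$, so all $\lambda_j$ lie in $[0,1]$. The character of $\omega_m$ is $\det^t$ exactly when $\lambda\equiv tq^\vee$ modulo $\Z^d$. No $tq_j^\vee$ is an integer, so in that case $\lambda_j=\{tq_j^\vee\}$. Finally, $\sum_{j\in I}m_jq_j=\sum_{j\in I}\lambda_j$.
\end{proof}

\section{The vertex algebras and their twisted sectors}

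Let $F$ be the vertex superalgebra freely generated by even fields $x_j,\beta_j$ and odd fields $\phi_j,\psi_j$, $1\le j\le d$, whose non-trivial OPEs are
$$
\beta_j(z)x_j(w)\sim\frac1{z-w},\qquad \phi_j(z)\psi_j(w)\sim\frac1{z-w}.
$$
It contains a current $J$ of level $\hat c$ and a conformal vector $L$ of central charge $c$, both bilinear, for which the generators are primary with the following eigenvalues. The last row defines one more grading.
$$
\begin{array}{c|cccc}
 & x_j&\beta_j&\phi_j&\psi_j\\ \hline
J_0& q_j&-q_j&q_j-1&1-q_j\\
L_0& q_j/2&1-q_j/2&(1+q_j)/2&(1-q_j)/2\\
\text{degree}& q_j&-q_j&q_j&-q_j
\end{array}
$$
An element $h\in H$ multiplies $x_j,\phi_j$ by $e(\theta_j(h))$ and $\beta_j,\psi_j$ by its inverse. Note that $J_W$ acts as $e(J_0)$, and that $L_0-J_0/2$ has integer eigenvalues.

The operator
$$
Q=\text{Res}_{z=0}\sum_j\phi_j(z)\,\partial_jW(x(z))
$$
is a differential of degree $1$ which commutes with $H$ and kills $J$ and $L$. Its cohomology $V(W)$ is the vertex algebra of [W]; see also [GM]. The classes of $J$ and $L$, together with suitable multiples of
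$$
\sum_j\big((1-q_j)\psi_j\,\partial x_j-q_jx_j\,\partial\psi_j\big)\quad\text{and}\quad\sum_j\beta_j\phi_j ,
$$
form an $H$-invariant $N=2$ structure of degree zero. For a block $I$, the part $J^I$ of $J$ involving the variables in $I$ is also closed, invariant and of degree zero.

For $g\in H$ let $F_g$ be the following twisted $F$-module. On the cylinder, with coordinate $\zeta$, a generator $\xi$ has the expansion $\xi(\zeta)=\sum_E\xi_E\,e(E\zeta)$, where $\xi_E$ raises $L_0$ by $E$. The module is freely generated from an even vector $|g\rangle$ by the modes
\begin{equation}\label{modes}
x_{j,E},\ \phi_{j,E}\quad(E\in\theta_j(g)+\Z_{\ge0}),\qquad
\beta_{j,E},\ \psi_{j,E}\quad(E\in-\theta_j(g)+\Z_{>0}),
\end{equation}
and the remaining modes kill $|g\rangle$. It is obtained from $F$ by spectral flow along the currents $x_j\beta_j$ and $\phi_j\psi_j$, which gives
$$
L_0|g\rangle=\frac c{24}|g\rangle,\qquad
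J_0^I|g\rangle=\sum_{j\in I}\Big(\frac12-\theta_j(g)\Big)|g\rangle .
$$
We let $H$ act on $F_g$ fixing $|g\rangle$. The subalgebra $F'\subset F$ of $H$-invariant vectors with $J_0\in2\Z$ acts on $F_g$ without twist. In particular $Q$ acts, and we write $R_g$ for the cohomology of $F_g$. Its vectors with $L_0=c/24$ are called \emph{ground states}.

For a module $X$, let $X^s$ be its spectral flow along $J$, on which $L_0$ and $J_0$ act as $L_0+sJ_0+s^2\hat c/2$ and $J_0+s\hat c$. Comparing the table with (\ref{modes}), we see that $F^{1/2}=F_{J_W}$ and $F^{-1/2}=F_1$. The vacuum of $F$ becomes $|J_W\rangle$ in the first case and $\phi_{1,0}\cdots\phi_{d,0}|1\rangle$ in the second. The flow does not change $Q$, so up to an overall parity
\begin{equation}\label{flows}
R_{J_W}=V(W)^{1/2},\qquad R_1=V(W)^{-1/2}.
\end{equation}
Under the second identification, $V(W)^H$ becomes the part of $R_1$ of character $\det$.

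\begin{lemma}\label{ground}
The eigenvalues of $L_0-c/24$ on $F_g$ lie in $|H|^{-1}\Z_{\ge0}$, and the joint eigenspaces of $L_0$ and $J_0$ are finite-dimensional. Moreover:
\begin{enumerate}
\item The ground states of $R_1$ all have the same parity and form the $H$-module $\Omega_W$. On a form of $I$-weight $\nu$ the operator $J_0^I$ acts by $\nu-|I|/2$.
\item If no $\theta_j(g)$ vanishes, the ground states of $R_g$ are the multiples of $|g\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only modes in (\ref{modes}) with $E=0$ are $x_{j,0}$ and $\phi_{j,0}$ with $\theta_j(g)=0$, and $x_{j,0}$ has positive charge. This gives the first assertion and (2). If we write $dx_j$ for $\phi_{j,0}$, the subspace $L_0=c/24$ of $F_1$ is the complex $(\Omega^\bullet,dW\wedge)$. Its cohomology is $\Omega_W$ because the critical point is isolated.
\end{proof}

We now relate $V(W)$ to Borisov's algebra, in the notation of [B2, Z]. Let $W$ be invertible and $\langle J_W\rangle\subset G\subset SL_W$. The model $W/G$ is described by dual lattices $M\supset M_0$ and $N\supset N_0$, and $\VB$ is the cohomology of $\text{Fock}_{M\oplus N}$ with respect to $D_{1,0}+D_{0,1}$. We give the summand indexed by $(m,n)$ the degree $\deg^\vee\cdot\, m+\deg\cdot\, n$. The character group $\Gamma$ of $(M\oplus N)/(M_0\oplus N_0)$ acts on $\VB$. It preserves the degree and fixes the $N=2$ structure.

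\begin{prop}\label{borisov}
There is an isomorphism $\VB^{\,\Gamma}\cong V(W)^{\Aut(W)}$ preserving the degree, the current $J$ and the untwisted conformal vector.
\end{prop}

\begin{proof}
We may replace $N$ by the cone $K_N$ ([B2, Theorem 5.2.3]), so $\VB^{\,\Gamma}$ is the cohomology of $\text{Fock}_{M_0\oplus(K_N\cap N_0)}$. By [B1, Proposition 9.3], recalled in [Z, Section 3], the $D_{0,1}$-cohomology of this complex is concentrated at $n=0$. It is the part with lattice charge in $M_0$ of a copy of $F$, that is, $F^{\Aut(W)}$. On this subalgebra $D_{1,0}$ acts as $Q$. The spectral sequence of the double complex converges ([Z, Section 4]) and has a single row, which gives the isomorphism. Borisov's fields $J$ and $L$ act on the generators as our $J$ and $L+\frac12\partial J$ do, so they are equal to them.
\end{proof}

A vertex operator algebra is \emph{strongly rational} if it is simple, self-dual, of CFT type, $C_2$-cofinite and rational.

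\begin{definition}\label{rat}
A \emph{rational $N=2$ subalgebra} of $V(W)$ or $\VB$ is a simple vertex subalgebra $U=U_{\bar0}\oplus U_{\bar1}$ with the following two properties. It contains $L$, $J$ and odd vectors $G^\pm$ completing them to an $N=2$ structure. Its even part $U_{\bar 0}$ is strongly rational, with conformal vector $L$.

The model $W$ (respectively $W/G$) is \emph{rational} if the degree zero part of $V(W)$ (respectively $\VB$) is such a subalgebra. Otherwise it is \emph{irrational}.
\end{definition}

Let $U\subset V(W)$ be a rational $N=2$ subalgebra. Since $L_0$ is integral on $U_{\bar0}$, the charges in $U_{\bar0}$ are even. Those in $U_{\bar1}=U_{\bar0}\cdot G^+$ are then odd. Hence $J_W$ always fixes $U$ pointwise.

Let $\mathcal K$ be the complex vector space whose basis is the finite set of isomorphism classes of simple $U_{\bar0}$-modules. For a module $X$ and $v\in U_{\bar0}$ put
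$$
Z_X(v,\tau)=\text{Tr}_X\,o(v)\,q^{L_0-c/24},\qquad q=e(\tau),
$$
where $o(v)$ is the zero mode, and extend this linearly to $\mathcal K$. The \emph{cylinder weight} of $v$ is its weight in the square-bracket structure of [Zh]. We quote the following results.

\begin{theorem}\label{quoted}
Let $U$ be a rational $N=2$ subalgebra.
\begin{enumerate}
\item {\rm([Zh])} The map $X\mapsto Z_X$ is injective on $\mathcal K$. There is a right action of $SL_2(\Z)$ on $\mathcal K$ such that $Z_{X\gamma}(v,\cdot)=Z_X(v,\cdot)|_k\gamma$ for $v$ of cylinder weight $k$. The matrix $-1$ sends a module $X$ to its contragredient $X^*$.
\item {\rm([DLN, Theorems I and II])} This action factors through some $SL_2(\Z/\ell)$, and the diagonal matrices in $SL_2(\Z/\ell)$ permute the simple modules up to signs.
\item {\rm([M1], [L])} The module $U_{\bar1}$ is simple, and $U_{\bar1}\boxtimes U_{\bar1}\cong U_{\bar0}$. For $s\in\frac12\Z$ and any module $X$ one has $X^s\cong U_{\bar0}^{\,s}\boxtimes X$.
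\item {\rm([DM], [Mi], [CM], [M2])} If a finite abelian group acts on $U$ and fixes $L,J,G^\pm$, then its fixed points form a rational $N=2$ subalgebra.
\end{enumerate}
\end{theorem}

\begin{remark}\label{reduce}
If the model $W$ is rational, then by (4) the degree zero part of $V(W)^H$ is a rational $N=2$ subalgebra. It contains $J^I$ for every block $I$. If $W/G$ is rational, the same holds with $H=\Aut(W)$, by (4) and Proposition \ref{borisov}.
\end{remark}

\section{Elliptic genera with insertions}

In this section and the next we fix a rational $N=2$ subalgebra $U\subset V(W)^H$. Since $U_{\bar0}$ lies in the cohomology of $F'$, it acts on each $R_g$. By rationality and Lemma \ref{ground}, $R_g$ is a direct sum of simple modules, each with finite multiplicity. In particular the eigenspaces of $L_0$ on $R_g$ are finite-dimensional.

For a character $\chi$ of $H$, let $[R_g^\chi]\in\mathcal K$ be the class of the even part minus the class of the odd part of the $\chi$-eigenspace in $R_g$. Put
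$$
E(g,h)=\sum_\chi\chi(h)\,[R_g^\chi]\in\mathcal K .
$$

\begin{prop}\label{modular}
For $\gamma=(\gamma_{ij})\in SL_2(\Z)$ we have
$$
E(g,h)\,\gamma=E(g^{\gamma_{11}}h^{\gamma_{21}},\,g^{\gamma_{12}}h^{\gamma_{22}}).
$$
\end{prop}

\begin{proof}
For $v\in F$ and $y=e(z)$ consider
$$
T_{g,h}(v;z,\tau)=\Str_{F_g}\,o(v)\,h\,y^{J_0}q^{L_0-c/24},
$$
which converges for small positive $\text{Im}\,z$. Let $\Theta(\nu)=\Theta(\nu,\tau)$ be Jacobi's odd theta function, and let $u_j=q_jz+\theta_j(g)\tau+\theta_j(h)$. From (\ref{modes}) we get
\begin{equation}\label{vac}
T_{g,h}(1;z,\tau)=\prod_j y^{-\theta_j(g)}\,\frac{\Theta(u_j-z)}{\Theta(u_j)} .
\end{equation}
Up to the sign $(-1)^d$, this is the $(g,h)$ term of the elliptic genus in [BHe, Z].

Next insert generators $\xi_1(\zeta_1),\dots,\xi_r(\zeta_r)$ in place of $o(v)$. By Wick's theorem the resulting $r$-point function is (\ref{vac}) times a signed sum, over pairings, of products of two-point functions (compare [MTZ]). Up to constant factors, the only non-zero ones are
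\begin{equation}\label{two}
e(\theta_j(g)\zeta)\,\frac{\Theta'(0)\,\Theta(\zeta+u)}{\Theta(\zeta)\,\Theta(u)},
\end{equation}
with $u=u_j$ for $x_j(\zeta)\beta_j(0)$ and $u=u_j-z$ for $\phi_j(\zeta)\psi_j(0)$. Indeed, summing over modes gives $e(\theta_j(g)\zeta)$ times Kronecker's series $\sum_k e(k\zeta)/(1-q^ke(u))$. In both cases $u=\lambda z+\theta_j(g)\tau+\theta_j(h)$, where $\lambda$ is the charge of the field at $\zeta$.

The space $F$ is spanned by square-bracket monomials $v=\xi_1[-m_1]\cdots\xi_r[-m_r]1$. Up to a constant, $T_{g,h}(v)$ is the coefficient of $\prod\zeta_i^{m_i-1}$ in the expansion of the $r$-point function for $1\gg|\zeta_1|>\cdots>|\zeta_r|$. It is therefore meromorphic in $z$. It vanishes unless the $\xi_i$ can be paired, and then $v$ has cylinder weight $r/2+\sum(m_i-1)$.

Neither (\ref{vac}) nor (\ref{two}) changes when $\theta_j(g)$ or $\theta_j(h)$ is shifted by an integer. Hence
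\begin{equation}\label{T}
T_{g,h}(v;z,\tau+1)=T_{g,gh}(v;z,\tau).
\end{equation}
Now substitute $(\zeta/\tau,z/\tau,-1/\tau)$ for $(\zeta,z,\tau)$, and use that $\Theta(\nu/\tau,-1/\tau)$ equals $e(\nu^2/2\tau)\Theta(\nu,\tau)$ times a function of $\tau$. Each of the two expressions turns into the one for the pair $(h,g^{-1})$, multiplied by $e(\hat cz^2/2\tau)$ in the case of (\ref{vac}) and by $\tau\,e(\lambda z\zeta/\tau)$ in the case of (\ref{two}). The $r$-point function thus acquires the factor
$$
\tau^{r/2}\,e(\hat cz^2/2\tau)\prod_ie(\lambda_iz\zeta_i/\tau),
$$
where $\lambda_i$ is the charge of $\xi_i$. Multiplication by $\sum_i\lambda_i\zeta_i$ corresponds to the action on $v$ of the first square-bracket mode of $J$. Let $\Delta$ be the appropriate constant multiple of this mode. For $v$ of cylinder weight $k$ we obtain
\begin{equation}\label{S}
T_{g,h}\Big(v;\frac z\tau,-\frac1\tau\Big)=\tau^k\,e\Big(\frac{\hat cz^2}{2\tau}\Big)\sum_{i\ge0}\frac{(z/\tau)^i}{i!}\,T_{h,g^{-1}}(\Delta^iv;z,\tau).
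\end{equation}
The sum is finite. The operator $\Delta$ preserves $F'$ and commutes with $Q$.

Suppose now that $v\in F'$ is even and closed. We claim that $T_{g,h}(v)$ is holomorphic at $z=0$, with value $\Str_{R_g}o(v)\,h\,q^{L_0-c/24}$. On each joint eigenspace of $L_0$ and $J_0$ the supertrace may be computed on cohomology. The coefficient of each power of $q$ in $T_{g,h}(v)$ is therefore a finite sum of powers of $y$. On the other hand, by (\ref{vac}) and (\ref{two}) there is an $\varepsilon>0$ such that, for all large $\text{Im}\,\tau$, the only possible pole in $|z|\le\varepsilon$ is $z=0$, and the $q$-expansion converges uniformly on $|z|=\varepsilon$. Integrating over this circle proves the claim for large $\text{Im}\,\tau$. It follows for all $\tau$, because the Laurent coefficients at $z=0$ are holomorphic in $\tau$.

Every homogeneous vector of $U_{\bar0}$ has such a representative $v$, and the value at $z=0$ is then $Z_{E(g,h)}(v,\tau)$. The claim applies to the vectors $\Delta^iv$ as well, so we may set $z=0$ in (\ref{T}) and (\ref{S}), and only the term $i=0$ remains. By Theorem \ref{quoted}(1) this proves the proposition for the two standard generators of $SL_2(\Z)$, and hence in general.
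\end{proof}

\section{Galois conjugates of the vacuum}

For $\epsilon\in\{\bar0,\bar1\}$ let $P_\epsilon=U_\epsilon^{-1/2}$. These simple $U_{\bar0}$-modules are the two halves of the Ramond vacuum module.

\begin{lemma}\label{vacuum}
\begin{enumerate}
\item The coefficient of $P_\epsilon$ in $[R_1^{\det}]$ is $\pm1$.
\item The coefficient of $P_\epsilon^*$ in $E(J_W,1)$ is $\pm1$.
\item The function $Z_{P_{\bar0}}(1,\tau)-Z_{P_{\bar1}}(1,\tau)$ is a non-zero constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that each $U_\epsilon$ occurs exactly once in the $U_{\bar0}$-module $V(W)$. For $U_{\bar0}$ this holds because the vacuum spans the kernel of $L_0$ on $F$. Let $Y\subset V(W)$ be a submodule isomorphic to $U_{\bar1}$. Then $U_{\bar1}\cdot Y$ is a quotient of $U_{\bar1}\boxtimes U_{\bar1}\cong U_{\bar0}$, so it is contained in $U_{\bar0}$. As $U$ is simple, $U_{\bar1}\cdot U_{\bar1}=U_{\bar0}$. Hence $Y=U_{\bar1}\cdot(U_{\bar1}\cdot Y)\subset U_{\bar1}$.

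Theorem \ref{quoted}(3) gives $U_\epsilon^{1/2}\boxtimes U_\epsilon^{-1/2}\cong U_{\bar0}$, that is, $P_\epsilon^*\cong U_\epsilon^{1/2}$. Now (1) and (2) follow from (\ref{flows}).

On $P_{\bar0}\oplus P_{\bar1}$ the anticommutator of the odd operators $G_0^\pm$ is $2(L_0-c/24)$. Only ground states therefore contribute to the difference in (3). The vacuum of $U$ gives a ground state in $P_{\bar0}$, and by Lemma \ref{ground}(1) there is none in $P_{\bar1}$.
\end{proof}

We come to the main result.

\begin{theorem}\label{galois}
Let $W$ be a quasi-homogeneous potential with an isolated critical point, and let $H\ni J_W$ be a finite group of diagonal symmetries. Suppose that $V(W)^H$ contains a rational $N=2$ subalgebra $U$. Then for every $t$ prime to $|H|$ there is a non-zero $\omega\in\Omega_W$ of character $\det^t$ whose $I$-weight equals
$$
\sum_{j\in I}\{tq_j\}
$$
for every block $I$ with $J^I\in U$. In particular, its total weight is $\sum_{j=1}^d\{tq_j\}$.
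\end{theorem}

\begin{proof}
We may assume that the level $\ell$ in Theorem \ref{quoted}(2) is divisible by $|H|$. After changing $t$ modulo $|H|$, we may also assume that it has an inverse $t'$ modulo $\ell$. Choose $\gamma\in SL_2(\Z)$ congruent to $\text{diag}(t,t')$ modulo $\ell$. There is a permutation $\pi$ of the simple modules with
$$
X\gamma=\pm\,\pi(X).
$$
Since $\gamma$ commutes with $-1$, we have $\pi(X^*)=\pi(X)^*$.

Proposition \ref{modular} gives $E(g,h)\gamma=E(g^t,h^{t'})$. Using $[R_1^\chi]=|H|^{-1}\sum_h\chi(h)^{-1}E(1,h)$, we find
$$
[R_1^{\det}]\,\gamma=[R_1^{\det^t}],\qquad E(J_W,1)\,\gamma=E(J_W^t,1).
$$
A signed permutation takes non-zero coefficients to non-zero coefficients. By Lemma \ref{vacuum}(1) and (2) there are thus embeddings
\begin{equation}\label{embed}
\pi(P_\epsilon)\subset R_1^{\det^t},\qquad \pi(P_\epsilon)^*\subset R_{J_W^t}
\end{equation}
for both values of $\epsilon$.

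A constant function is invariant under $\gamma$. Lemma \ref{vacuum}(3) therefore shows that, for suitable signs,
$$
\pm Z_{\pi(P_{\bar0})}(1,\tau)\pm Z_{\pi(P_{\bar1})}(1,\tau)
$$
is a non-zero constant. Hence one of the two modules $\pi(P_\epsilon)$, call it $X$, contains a vector with $L_0=c/24$. By (\ref{embed}) and Lemma \ref{ground}(1), such a vector is an element $\omega\in\Omega_W$ of character $\det^t$. We choose it to be an eigenvector of all the commuting operators $J_0^I$ with $J^I\in U$. If $\nu_I$ is its $I$-weight, the eigenvalue of $J^I_0$ is $\nu_I-|I|/2$.

The contragredient $X^*$ contains a vector with $L_0=c/24$ and the opposite eigenvalues. By (\ref{embed}) this vector is a ground state of $R_{J_W^t}$. None of the numbers $\theta_j(J_W^t)=\{tq_j\}$ is zero, so by Lemma \ref{ground}(2) it is a multiple of $|J_W^t\rangle$. Comparing eigenvalues gives
$$
\frac{|I|}2-\nu_I=\sum_{j\in I}\Big(\frac12-\{tq_j\}\Big),
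$$
as required.
\end{proof}

\section{Irrational models}

\begin{theorem}\label{BHthm}
Let $W$ be invertible. If the model $W$, or one of the Berglund-H\"ubsch models $W/G$, is rational, then
$$
\sum_{j\in I}\{tq_j\}=\sum_{j\in I}\{tq_j^\vee\}
$$
for every atom $I$ and every $t$ prime to $|\Aut(W)|$. If $V(W)^{\Aut(W)}$ merely contains a rational $N=2$ subalgebra, the equality holds with $I$ the set of all variables.
\end{theorem}

\begin{proof}
Apply Theorem \ref{galois} with $H=\Aut(W)$, using Remark \ref{reduce} for the first statement, and compare with Lemma \ref{forms}.
\end{proof}

For example, $x^4y+y^5$ has $q=(\frac15,\frac15)$ and $q^\vee=(\frac14,\frac3{20})$. At $t=9$ the two sums are $\frac85$ and $\frac35$, so this model is irrational.

Equations of this shape govern Hodge classes on Fermat varieties. The next lemma uses the character method of [KR] and [A].

\begin{lemma}\label{arith}
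Let $q_1,\dots,q_n,q'_1,\dots,q'_n\in(0,\frac12)$ have common denominator $D$, and suppose that $\sum\{tq_j\}=\sum\{tq'_j\}$ for all $t$ prime to $D$. Assume that either
\begin{itemize}
\item[(i)] all $q_j$ and $q_j'$ are at most $\delta=1/(600\,n^{3/2})$, or
\item[(ii)] every prime factor of $D$ exceeds $4n+1$.
\end{itemize}
Then $(q_j')$ is a permutation of $(q_j)$.
\end{lemma}

\begin{proof}
Let $[x]$ be the indicator function of a point $x\in\Q/\Z$, and consider the odd function
$$
f=\sum_j\big([q_j]-[-q_j]-[q_j']+[-q_j']\big).
$$
We must show that $f=0$; suppose that it is not. With $B(x)=\{x\}-\frac12$ we have
\begin{equation}\label{bern}
\sum_xf(x)B(tx)=0\qquad\text{for all $t$ prime to $D$}.
\end{equation}

In case (i), replace $[x]$ by $[2x]-[x+\frac12]$ for each point $x$ of the support whose order is $2$ modulo $4$. Both new points have odd order. The function stays odd, and (\ref{bern}) is preserved because $B(2x)=B(x)+B(x+\frac12)$. It stays non-zero, since the new points near $\frac12$ cannot cancel. In case (ii) no replacement is needed. The support now has at most $8n$ points in case (i) and $4n$ points in case (ii). It contains neither $0$ nor a point of order $2$ modulo $4$.

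Let $N$ be the largest order of a point of the support, and let $f_N(b)=f(b/N)$ for $b\in(\Z/N)^\times$. Let $\chi$ be a primitive odd character modulo $N$. Multiply (\ref{bern}) by $\bar\chi(t)$ and sum over $t\in(\Z/D)^\times$. Points of smaller order contribute zero, and the Bernoulli number $B_{1,\bar\chi}$ does not vanish, so $\sum_bf_N(b)\chi(b)=0$. The same holds for even $\chi$, as $f$ is odd. Hence $f_N$ is a linear combination of imprimitive characters.

For a prime $p\mid N$, let $K_p$ be the kernel of $(\Z/N)^\times\to(\Z/(N/p))^\times$. It has $p$ or $p-1$ elements, and at least two because $N\not\equiv2$ modulo $4$. Every imprimitive character is trivial on some $K_p$. Thus $\prod_p(1-k_p)$ annihilates $f_N$ for any choice of $k_p\in K_p$.

Fix a point $x$ of order $N$ in the support, and choose the $k_p\in K_p\setminus\{1\}$ independently and uniformly at random. Whatever the choice, there is a non-empty set $S$ of primes such that $x'=\big(\prod_{p\in S}k_p\big)x$ also lies in the support. Multiplication by $k_p$ changes only the $p$-primary component of $x$, and changes it by an element of order $p$. So $x'-x$ has order $m=\prod_{p\in S}p$, and $x'$ determines $S$ and the $k_p$ with $p\in S$. A given point $x'$ therefore arises with probability at most
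\begin{equation}\label{prob}
\prod_{p\mid m,\ p\ge5}(p-2)^{-1}.
\end{equation}
In case (ii) this is at most $1/(4n)$. There are fewer than $4n$ points $x'$, which is a contradiction.

In case (i), let $m'$ be the part of $m$ prime to $6$. If $N$ is odd, then $2(x'-x)$ has order $m$ and lies within $8\delta$ of an integer, so $3m'\ge m\ge1/(8\delta)$. If $4\mid N$, then $x$ and $x'$ belong to the original support, so $6m'\ge m\ge1/(2\delta)$. Either way $m'\ge1/(24\delta)$. Since $p-2\ge p^{2/3}$ for $p\ge5$, the product (\ref{prob}) is at most $(24\delta)^{2/3}<1/(8n)$. This is again a contradiction.
\end{proof}

\begin{theorem}\label{large}
Let $W$ be invertible, and suppose that $W$ or some $W/G$ is rational. Consider an atom of $W$ in $n$ variables. If all its exponents are at least $600\,n^{3/2}$, or if all prime factors of its determinant exceed $4n+1$, then it has the same weights as its transpose, up to order.

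Consequently, fix a chain with $n\ge2$ or a loop with $n\ge3$. Among the choices of exponents $2\le a_1,\dots,a_n\le R$, only $O(R^{n-1})$ can occur as an atom of a rational model.
\end{theorem}

\begin{proof}
A unit modulo the determinant of the atom lifts to a unit modulo $|\Aut(W)|$. The weights $q_j,q_j^\vee$ are at most $1/a_j$, and they are less than $\frac12$ under either hypothesis. The first statement thus follows from Theorem \ref{BHthm} and Lemma \ref{arith}.

Only $O(R^{n-1})$ choices have an exponent below $600\,n^{3/2}$. The weights are rational functions of the exponents, so it remains to see that $q_1$ is not identically equal to any $q_k^\vee$. As the exponents grow we have $q_1\sim1/a_1$ and $q_k^\vee\sim1/a_k$, which leaves only $k=1$. For a chain, $q_1<1/a_1=q_1^\vee$. For a loop, $q_1=q_1^\vee$ implies $q_2=q_n^\vee$, which is not an identity when $n\ge3$.
\end{proof}

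A chain $x^ay+y^b$ has the same weights as its transpose only when $a=b$. It is therefore irrational whenever $a\ne b$ and either both exponents are large or $ab$ is prime to $210$.

The last two applications do not require $W$ to be invertible.

\begin{cor}\label{det}
Let $r$ be the order of $J_W$. If $V(W)^H$ contains a rational $N=2$ subalgebra, then $\det g\in\Q(e(1/r))$ for every $g\in H$.
\end{cor}

\begin{proof}
Let $t\equiv1$ modulo $r$ be prime to $|H|$. The form given by Theorem \ref{galois} has weight $\sum q_j$, so it is a multiple of $dx_1\wedge\cdots\wedge dx_d$. Hence $\det^t=\det$, and $\det g$ is fixed by the Galois group of $\Q(e(1/|H|))$ over $\Q(e(1/r))$.
\end{proof}

Suppose that $W$ is invertible and homogeneous of degree $r\ge4$, and that one of its atoms is a chain in at least two variables. The first variable of this chain occurs only in $x_1^{r-1}x_2$, so $W$ has a symmetry whose determinant has order $r-1$. As $r-1$ does not divide $2r$, the model $W$ and all the models $W/G$ are irrational. This includes the quintic of the introduction.

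\begin{theorem}\label{family}
Let $k\ge1$ and $b=2k+1$, and let $l>b$ be prime to $2b(b+2)$. For distinct non-zero $\lambda_1,\dots,\lambda_k\in\mathbb C$ put
$$
W=y\prod_{i=1}^k\,(y^2-\lambda_ix^l).
$$
Then $V(W)$ contains no rational $N=2$ subalgebra. In particular, no member of this family with $k-1$ moduli is rational.
\end{theorem}

\begin{proof}
The weights are $q_1=2/(lb)$ and $q_2=1/b$, and $J_W$ has order $lb$. Any rational $N=2$ subalgebra is fixed by $H=\langle J_W\rangle$, so Theorem \ref{galois} applies to it. Choose $t$ with $t\equiv1$ modulo $b$ and $2t\equiv b+2$ modulo $l$. Then $t$ is prime to $lb$, and
$$
\{tq_1\}+\{tq_2\}=\frac{b+2}{lb}+\frac1b=q_1+q_2+\frac b{lb}.
$$
Every weight occurring in $\Omega_W$ has the form $q_1+q_2+(2i+lj)/(lb)$ with integers $i,j\ge0$. The equation $2i+lj=b$ has no such solution, because $b$ is odd and $l>b$.
\end{proof}

The smallest case, $k=1$ and $l=7$, is the singularity $E_{19}$, which has no quasi-homogeneous moduli.

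\begin{remark}
The criterion agrees with what is known for $\hat c\le1$. The ADE potentials, which correspond to minimal models, satisfy (\ref{main}). For $x^2y+y^b$, whose weights differ from those of its transpose when $b>2$, both sides equal $\frac12+\{t/(2b)\}$. On the other hand $x^3y+y^4$ violates (\ref{main}) at $t=5$. In physics this model is an orbifold of a two-torus whose two moduli lie in $\Q(i)$ and $\Q(\sqrt{-3})$, and a two-torus is rational only when its moduli lie in the same imaginary quadratic field ([GV]).
\end{remark}

\end{document}
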